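\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\core}[1]{\cat{#1}^{\cong}}
\newcommand{\cA}{\cat{A}}
\newcommand{\cB}{\cat{B}}
\newcommand{\cD}{\cat{D}}
\newcommand{\cE}{\cat{E}}
\newcommand{\cX}{\cat{X}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fI}{\mathcal{I}}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\fR}{\mathcal{R}}
\newcommand{\fU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\exqed}{\hfill$\square$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coim}{Coim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Counital}{Counital}
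\DeclareMathOperator{\Unital}{Unital}

\newenvironment{ithm}{\begin{enumerate}[label={\rm(\alph*)},leftmargin=24pt]}{\end{enumerate}}
\newenvironment{nthm}{\begin{enumerate}[label={\rm(\arabic*)},leftmargin=24pt]}{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Characteristic structures by iterated restriction]
{Categorifying characteristic structures by iterated restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Brooksbank, Dietrich, Maglione, O'Brien, and Wilson proved that the
  characteristic substructures of an algebra in a variety are exactly those
  that come from counits, or equivalently from morphisms of category biactions.
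  We give a short, self-contained proof. An intersection of preimages extends
  the given substructure to all algebras in the variety, and the required
  category consists of the homomorphisms that can be restricted to these
  substructures arbitrarily often. The same two steps handle characteristic
  quotients. Neither coproducts nor generators for a category are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A search for an isomorphism between two algebraic structures becomes easier once
we know substructures that every isomorphism has to match. The center and the
derived subgroup serve this purpose because each is given by a single rule that
applies to all groups. Brooksbank, Dietrich, Maglione, O'Brien, and
Wilson~\cite{BDMOW} showed that every characteristic substructure comes from
such a rule, in a precise categorical sense. Our purpose is to give a simpler
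proof of their main theorems. We introduce the results for groups, and then
prove them for arbitrary varieties of algebras.

Recall that $H\leq G$ is \emph{characteristic} if all automorphisms of $G$ map
$H$ into itself, and \emph{fully invariant} if all endomorphisms do. We adopt
the terminology of~\cite{BDMOW}. The notation $\cD\leq\cE$ means that $\cD$ is a
subcategory of $\cE$, and $\core{E}$ is the subcategory formed by all objects
and all isomorphisms of $\cE$.

\begin{defn}\label{def:counital}
  Suppose $\cD\leq\cE$, with inclusion $\fI$. We write $\Counital(\cD,\cE)$ for
  the class of natural transformations $\fC\Rightarrow\fI$, and
  $\Unital(\cD,\cE)$ for the class of natural transformations
  $\fI\Rightarrow\fU$, where $\fC$ and $\fU$ range over the functors
  $\cD\to\cE$. Their members are \emph{counitals} and \emph{unitals}; when
  $\cD=\cE$, they are \emph{counits} and \emph{units}.
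\end{defn}

\begin{mainthm}[\cite{BDMOW}]\label{thm:one}
  A subgroup $H$ of a group $G$ is characteristic if, and only if,
  $H=\im(\eta_G)$ for some $\eta\in\Counital(\core{Grp},\cat{Grp})$. It is fully
  invariant if, and only if, $H=\im(\eta_G)$ for some
  $\eta\in\Counital(\cat{Grp},\cat{Grp})$.
\end{mainthm}

\subsection{From counitals to counits}
\label{sec:intro-counits}

The inclusion of a proper subgroup is not a morphism of $\core{Grp}$. To obtain
a counit we must therefore admit more morphisms, but not so many that naturality
fails. The principal theorem of~\cite{BDMOW} says that this can be done. Its
last condition concerns categories acting on one another, as defined in
Section~\ref{sec:capsules}.

\begin{mainthm}[\cite{BDMOW}]\label{thm:two}
  For each inclusion of groups $\iota:H\hookrightarrow G$ there are categories
  $\cA$ and $\cB$, with $\core{Grp}\leq\cA\leq\cat{Grp}$, for which the following
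  conditions are equivalent.
  \begin{nthm}
    \item The subgroup $H$ is characteristic.
    \item $H=\im(\eta_G)$ for some functor $\fC:\cA\to\cA$ and counit
    $\eta:\fC\Rightarrow\id_{\cA}$.
    \item $\iota=\fM(\id_G\cdot\one_{\cB})$ for some $(\cA,\cB)$-morphism
    $\fM:\cB\to\cA$.
  \end{nthm}
\end{mainthm}

Here is our entire construction. For each group $X$, put
\begin{equation}\label{eq:intro-C}
  \fC(X)=\{x\in X\mid g(x)\in H\text{ for every isomorphism }g:X\to G\}.
\end{equation}
Iteration gives a series $X\geq\fC(X)\geq\fC^2(X)\geq\cdots$. Let $\cA$ be the
category of homomorphisms that respect these series:
\begin{equation}\label{eq:intro-A}
  \cA(X,Y)=\{f:X\to Y\mid f(\fC^n(X))\leq\fC^n(Y)\text{ for all }n\geq1\}.
\end{equation}
It contains the isomorphisms and the inclusions $\eta_X:\fC(X)\hookrightarrow X$.
If $f$ lies in $\cA$, then so does its restriction $\fC(X)\to\fC(Y)$, since both
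series have merely been shifted by one step. Thus $\eta$ is a counit on $\cA$.
If $H$ is characteristic, then $\fC(G)=H$, which gives~(2); taking $\cB=\cA$ and
$\fM(f)=f\eta_X$ gives~(3).

\subsection{Comparison with earlier work}

The only earlier proof of Theorem~\ref{thm:two} that we know is the one
in~\cite{BDMOW}. It has two main stages, and we replace both. The first is the
Extension Theorem \cite[Theorem~5.4]{BDMOW}, which builds a counital as the image
of a coproduct of images. Its proof uses a calculus of factorizations and three
intermediate results \cite[Lemmas~5.5, 5.6 and Proposition~5.7]{BDMOW}. We use
\eqref{eq:intro-C} instead: an intersection of preimages is already a subgroup,
so nothing has to be generated. The second stage \cite[Proposition~6.4]{BDMOW}
generates $\cA$ from the isomorphisms and the maps $\eta_X$, and defines a functor
on words in these generators. One must then show that the functor is well
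defined, and check naturality case by case. With \eqref{eq:intro-A} there are no
words, and naturality holds by definition.

Several ingredients are not new. For modules, with all homomorphisms in place of
isomorphisms, \eqref{eq:intro-C} is the preradical usually written $\omega_H^G$,
and its connection with fully invariant submodules is well known; see
\cite{BJKN,RRRFS,Kashu}. Lemma~\ref{lem:extend} is that argument in our setting.
That subfunctors yield characteristic subgroups is standard; see
\cite[Chapter~3]{Garillot} and \cite[Lemma~3.1]{FIKZ}. The identity
$\fC(\eta_X)=\eta_{\fC(X)}$ used below is dual to Kelly's well-pointedness
condition~\cite{Kelly}, and is part of the definition of the functor in
\cite[Proposition~6.4]{BDMOW}. The formula for $\fM$ comes from
\cite[Proposition~4.10]{BDMOW}. What we add is the choice of $\cA$ as the common
domain of all iterates of restriction, and the observation that this choice and
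\eqref{eq:intro-C} are all that the theorems require. No result from these
sources is assumed in our proofs.

\subsection{Structure of this paper}

Section~\ref{sec:background} fixes terminology for varieties and category
actions. In Section~\ref{sec:extension}, we prove Theorem~\ref{thm:one} for
substructures and quotients in every variety (Theorem~\ref{thm:one-cat}). In
Section~\ref{sec:categorification}, we do the same for Theorem~\ref{thm:two}
(Theorems~\ref{thm:two-cat} and~\ref{thm:two-dual}). These theorems carry the
same labels as in~\cite{BDMOW}. Section~\ref{sec:examples} contains two examples
that explain the shape of the construction.

\section{Varieties and category actions}
\label{sec:background}

\subsection{Subobjects and quotients}

A \emph{variety} $\cE$ is the category of all algebras of a fixed signature that
satisfy fixed equational laws, with all homomorphisms between them. The empty
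algebra is allowed if the signature has no constants. As usual, we represent a
subobject of $G$ by the inclusion of a subalgebra, and a quotient by the
projection $G\to G/\theta$ for a congruence $\theta$. For a homomorphism
$f:X\to Y$, put $\ker f=\{(x,x')\mid f(x)=f(x')\}$ and $\Coim(f)=X/\ker f$.

Maps act on tuples coordinatewise. If $G$ is an object of $\cD\leq\cE$, then a
subset $S\subseteq G^k$ is \emph{$\cD$-invariant} if $\varphi(S)\subseteq S$ for
all $\varphi\in\cD(G,G)$. This covers subalgebras ($k=1$) and congruences
($k=2$); we call $G/\theta$ $\cD$-invariant if $\theta$ is. The words
\emph{characteristic} and \emph{fully invariant} refer to $\cD=\core{E}$ and
$\cD=\cE$, respectively. In the first case $\varphi(S)=S$, since the condition
also applies to $\varphi^{-1}$.

The easy direction of each theorem rests on the following observation.

\begin{fact}\label{fact:easy}
  Let $\varphi$ and $\psi$ be endomorphisms of algebras $G$ and $X$,
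  respectively.
  \begin{ithm}
    \item If $u:X\to G$ satisfies $\varphi u=u\psi$, then
    $\varphi(\im u)\subseteq\im u$.
    \item If $v:G\to X$ satisfies $v\varphi=\psi v$, then
    $\varphi(\ker v)\subseteq\ker v$.
  \end{ithm}
\end{fact}

\begin{proof}
  In (a), $\varphi(u(x))=u(\psi(x))\in\im u$. In (b), $v(\varphi(x))=\psi(v(x))$
  depends only on $v(x)$.
\end{proof}

\subsection{Capsules and their morphisms}
\label{sec:capsules}

To make condition (3) explicit, we recall the definitions of
\cite[Section~4]{BDMOW}. A \emph{left $\cA$-capsule} is a category $\cX$ with an
identity morphism $e_U$ of $\cX$ for each object $U$ of $\cA$, and a product
$a\cdot x$ in $\cX$ for morphisms $a$ of $\cA$ and $x$ of $\cX$. The product is
defined exactly when $e_{\dom a}\,x$ is, and it satisfies
\[
  \id_U\cdot x=x,\qquad (aa')\cdot x=a\cdot(a'\cdot x),\qquad
  a\cdot(xy)=(a\cdot x)y
\]
whenever the left sides are defined. One writes $a\cdot\one_{\cX}$ for
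$a\cdot e_{\dom a}$.

Each functor $\fL:\cA\to\cX$ gives a capsule by $a\cdot x=\fL(a)x$, and there are
no others. Indeed, if we put $\fL(a)=a\cdot\one_{\cX}$, then the third law gives
$a\cdot x=\fL(a)x$, and the first two give $\fL(\id_U)=e_U$ and
$\fL(aa')=\fL(a)\fL(a')$. Symmetrically, a \emph{right $\cB$-capsule} has the form
$x\cdot b=x\fR(b)$ for a functor $\fR:\cB\to\cX$, where
$\fR(b)=\one_{\cX}\cdot b$.

A category with both structures is an \emph{$(\cA,\cB)$-bicapsule}; the two
actions commute by associativity. An \emph{$(\cA,\cB)$-morphism} between
bicapsules is a partial function $\fM$ on morphisms such that, whenever
$a\cdot x\cdot b$ is defined, $\fM(a\cdot x\cdot b)$ and $a\cdot\fM(x)\cdot b$ are
defined and equal.

In the main theorems the bicapsules are $\cA$ and $\cB$ themselves. As
in~\cite{BDMOW}, the left action of $\cA$ on $\cA$ and the right action of $\cB$
on $\cB$ are by composition. The other two actions are given by functors
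$\fL:\cA\to\cB$ and $\fR:\cB\to\cA$. Hence $\id_G\cdot\one_{\cB}=\fL(\id_G)$ and
$\one_{\cA}\cdot\id_G=\fR(\id_G)$, and the law for an $(\cA,\cB)$-morphism reads
\begin{align}
  \fM(\fL(a)\,y\,b)&=a\,\fM(y)\,\fR(b) &&\text{if }\fM:\cB\to\cA,\label{eq:BA}\\
  \fM(a\,x\,\fR(b))&=\fL(a)\,\fM(x)\,b &&\text{if }\fM:\cA\to\cB.\label{eq:AB}
\end{align}
We shall prove (1)$\Rightarrow$(3) for an explicit pair $(\fL,\fR)$, and
(3)$\Rightarrow$(1) for every pair. So it does not matter whether the actions are
fixed along with $\cA$ and $\cB$ or chosen along with $\fM$.

\section{Extension by intersection}
\label{sec:extension}

Our first step carries a subalgebra or congruence of one algebra to all others.

\begin{lem}\label{lem:extend}
  Let $\cE$ be a variety, let $G$ be an object of $\cD\leq\cE$, and let $S$ be a
  subalgebra $(k=1)$ or a congruence $(k=2)$ of $G$. For each object $X$ of
  $\cD$, put
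  \[
    S_X=\{x\in X^k\mid g(x)\in S\text{ for all }g\in\cD(X,G)\}.
  \]
  Then $S_X$ is a subalgebra, respectively a congruence, of $X$. Moreover,
  \begin{ithm}
    \item $f(S_X)\subseteq S_Y$ for all $f\in\cD(X,Y)$;
    \item $S_G=S$ if, and only if, $S$ is $\cD$-invariant.
  \end{ithm}
\end{lem}

\begin{proof}
  Subalgebras and congruences are preserved by preimages and by intersections,
  the empty intersection being $X^k$. If $x\in S_X$ and $g\in\cD(Y,G)$, then
  $gf\in\cD(X,G)$, so $g(f(x))\in S$. This proves (a). Taking $g=\id_G$ shows that
  $S_G\subseteq S$, and $S\subseteq S_G$ is the definition of invariance. This
  proves (b).
\end{proof}

The four equalities of \cite[Theorem~1-cat]{BDMOW} are the cases $\cD=\core{E}$
and $\cD=\cE$ of the next statement. It includes Theorem~\ref{thm:one}.

\begingroup
\renewcommand{\themainthm}{1-cat}
\begin{mainthm}\label{thm:one-cat}
  If $\cE$ is a variety and $G$ is an object of $\cD\leq\cE$, then
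  \begin{align*}
    \{\text{$\cD$-invariant subalgebras of $G$}\}
      &=\{\im(\eta_G)\mid\eta\in\Counital(\cD,\cE)\},\\
    \{\text{$\cD$-invariant quotients of $G$}\}
      &=\{\Coim(\epsilon_G)\mid\epsilon\in\Unital(\cD,\cE)\}.
  \end{align*}
\end{mainthm}
\endgroup

\begin{proof}
  Both containments ``$\supseteq$'' follow from Fact~\ref{fact:easy} and
  naturality at each $\varphi\in\cD(G,G)$. Conversely, let $H$ be an invariant
  subalgebra and $\theta$ an invariant congruence. By Lemma~\ref{lem:extend}(a),
  each $f\in\cD(X,Y)$ induces homomorphisms $H_X\to H_Y$ and
  $X/\theta_X\to Y/\theta_Y$. These define functors $\cD\to\cE$ for which the
  inclusions $\eta_X:H_X\to X$ and the projections $\epsilon_X:X\to X/\theta_X$
  are natural. By Lemma~\ref{lem:extend}(b), $\im(\eta_G)=H$ and
  $\Coim(\epsilon_G)=G/\theta$.
\end{proof}

\begin{rem}
  Although we do not need it, the same formula solves the general extension
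  problem of \cite[Section~5.2]{BDMOW}. Let $\cA$ be a full subcategory of $\cD$,
  and let $\rho\in\Counital(\cA,\cE)$ have monic, hence injective, components.
  For $X$ in $\cD$, put
  \[
    K_X=\{x\in X\mid g(x)\in\im(\rho_Y)
      \text{ for all $Y$ in $\cA$ and }g\in\cD(X,Y)\}.
  \]
  As above, the inclusions $\sigma_X:K_X\to X$ form a counital on $\cD$. Suppose
  $X$ is in $\cA$. Taking $g=\id_X$ gives $K_X\subseteq\im(\rho_X)$. By fullness
  every $g$ in the formula lies in $\cA$, so naturality of $\rho$ gives the
  reverse containment. Thus $\rho_X=\sigma_X\tau_X$ for a unique isomorphism
  $\tau_X$, and $\tau$ is natural because $\sigma$ is monic.
\end{rem}

\section{Categorification by iterated restriction}
\label{sec:categorification}

We now prove Theorem~\ref{thm:two} in its general form.

\begingroup
\renewcommand{\themainthm}{2-cat}
\begin{mainthm}\label{thm:two-cat}
  For each inclusion $\iota:H\hookrightarrow G$ in a variety $\cE$ there are
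  categories $\cA$ and $\cB$, with $\core{E}\leq\cA\leq\cE$, for which the
  following conditions are equivalent.
  \begin{nthm}
    \item The subalgebra $H$ is characteristic.
    \item $H=\im(\eta_G)$ for some functor $\fC:\cA\to\cA$ and counit
    $\eta:\fC\Rightarrow\id_{\cA}$.
    \item $\iota=\fM(\id_G\cdot\one_{\cB})$ for some $(\cA,\cB)$-morphism
    $\fM:\cB\to\cA$.
  \end{nthm}
\end{mainthm}
\endgroup

\subsection{Restricting morphisms}

We describe \eqref{eq:intro-A} for an arbitrary category $\cE$, so that it also
applies to quotients. Suppose a monomorphism $\eta_X:\fC(X)\to X$ is given for
each object $X$. For $f:X\to Y$, there is at most one morphism
$\fC(f):\fC(X)\to\fC(Y)$ with
\begin{equation}\label{eq:restrict}
  \eta_Y\,\fC(f)=f\,\eta_X.
\end{equation}
If it exists, we call it the \emph{restriction} of $f$.

\begin{lem}\label{lem:iterate}
  Let $\cA$ consist of all objects of $\cE$ and those morphisms $f$ for which the
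  successive restrictions $\fC(f),\fC^2(f),\ldots$ all exist. Then $\cA\leq\cE$,
  restriction is a functor $\fC:\cA\to\cA$, and $\eta:\fC\Rightarrow\id_{\cA}$ is
  a counit. If every isomorphism has a restriction, then $\core{E}\leq\cA$.
\end{lem}

\begin{proof}
  Identities restrict to identities. If $f:X\to Y$ and $g:Y\to Z$ have
  restrictions, then $\eta_Z\fC(g)\fC(f)=g\eta_Y\fC(f)=gf\eta_X$, so $gf$
  restricts to $\fC(g)\fC(f)$. By induction, $\fC^n(gf)=\fC^n(g)\fC^n(f)$ for all
  $n$ if $f$ and $g$ lie in $\cA$. Hence $\cA$ is a subcategory. It is closed
  under restriction by definition, so $\fC:\cA\to\cA$ is a functor.

  For $f=\eta_X$, equation \eqref{eq:restrict} reads
  $\eta_X\fC(\eta_X)=\eta_X\eta_{\fC(X)}$, and is solved by
  $\fC(\eta_X)=\eta_{\fC(X)}$. Each component of $\eta$ thus restricts to another,
  so all of them lie in $\cA$. Naturality is \eqref{eq:restrict}. Finally, if
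  every isomorphism $f$ has a restriction, then $\fC(f)$ is again an isomorphism,
  with inverse $\fC(f^{-1})$, so all isomorphisms lie in $\cA$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two-cat}}

Apply Lemma~\ref{lem:extend} with $\cD=\core{E}$ and $S=H$, whether or not $H$ is
characteristic. Put $\fC(X)=H_X$, with inclusion $\eta_X:\fC(X)\to X$. By
Lemma~\ref{lem:extend}(a), every isomorphism has a restriction. So
Lemma~\ref{lem:iterate} gives a category $\core{E}\leq\cA\leq\cE$ on which $\eta$
is a counit. Let $\cB$ be a second copy of $\cA$.

Assume (1). Then $\eta_G=\iota$ by Lemma~\ref{lem:extend}(b), so (2) holds. For
(3), take $\fL=\id$, $\fR=\fC$, and $\fM(y)=y\,\eta_{\dom y}$. By
\eqref{eq:restrict},
\[
  \fM(ayb)=ayb\,\eta_{\dom b}=ay\,\eta_{\dom y}\,\fC(b)=a\,\fM(y)\,\fC(b).
\]
This is \eqref{eq:BA}, and $\fM(\id_G\cdot\one_{\cB})=\fM(\id_G)=\iota$.

For the converses, let $\varphi\in\Aut(G)$, which is a morphism of $\cA$. Given
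any counit as in (2), naturality at $\varphi$ and Fact~\ref{fact:easy}(a) show
that $\varphi(H)\subseteq H$. Given any $\fL,\fR,\fM$ as in (3), put
$e=\fL(\id_G)$, so $\fM(e)=\iota$. Applying \eqref{eq:BA} to both sides of
$\fL(\varphi)\,e\,e=e\,e\,\fL(\varphi)$ gives
$\varphi\,\iota=\iota\,\fR\fL(\varphi)$. Again $\varphi(H)\subseteq H$ by
Fact~\ref{fact:easy}(a). Thus each of (2) and (3) implies (1). \qed

\subsection{Duality}

For quotients we use congruences in Lemma~\ref{lem:extend} and the opposite
category in Lemma~\ref{lem:iterate}.

\begingroup
\renewcommand{\themainthm}{2-dual}
\begin{mainthm}\label{thm:two-dual}
  For each projection $\pi:G\to Q=G/\theta$ in a variety $\cE$ there are
  categories $\cA$ and $\cB$, with $\core{E}\leq\cA\leq\cE$, for which the
  following conditions are equivalent.
  \begin{nthm}
    \item The quotient $Q$ is characteristic.
    \item $Q=\Coim(\epsilon_G)$ for some functor $\fU:\cA\to\cA$ and unit
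    $\epsilon:\id_{\cA}\Rightarrow\fU$.
    \item $\pi=\fM(\one_{\cA}\cdot\id_G)$ for some $(\cA,\cB)$-morphism
    $\fM:\cA\to\cB$.
  \end{nthm}
\end{mainthm}
\endgroup

\begin{proof}
  Apply Lemma~\ref{lem:extend} with $\cD=\core{E}$ and $S=\theta$. The projections
  $\epsilon_X:X\to\fU(X)=X/\theta_X$ are monomorphisms of $\cE^{\mathrm{op}}$, and
  every isomorphism $X\to Y$ induces a homomorphism $\fU(X)\to\fU(Y)$. Applying
  Lemma~\ref{lem:iterate} to $\cE^{\mathrm{op}}$ and reversing arrows, we obtain
  $\core{E}\leq\cA\leq\cE$ and a unit $\epsilon:\id_{\cA}\Rightarrow\fU$. Let $\cB$
  be a second copy of $\cA$.

  If (1) holds, then $\epsilon_G=\pi$, which gives (2). Take $\fL=\fU$, $\fR=\id$,
  and $\fM(x)=\epsilon_{\cod x}\,x$. Then
  $\fM(axb)=\epsilon_{\cod a}\,axb=\fU(a)\,\fM(x)\,b$ and $\fM(\id_G)=\pi$, which
  gives (3).

  Now let $\varphi\in\Aut(G)$. Given (2), naturality and Fact~\ref{fact:easy}(b)
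  show that $\varphi(\theta)\subseteq\theta$. Given (3), put $e=\fR(\id_G)$, so
  $\fM(e)=\pi$. Applying \eqref{eq:AB} to both sides of
  $e\,e\,\fR(\varphi)=\fR(\varphi)\,e\,e$ gives
  $\pi\,\varphi=\fL\fR(\varphi)\,\pi$, and Fact~\ref{fact:easy}(b) applies again.
  Thus each of (2) and (3) implies (1).
\end{proof}

\begin{rem}
  The results of~\cite{BDMOW} are developed constructively. Our proofs likewise
  make no choices and no case distinctions; in particular, they never ask whether
  $X\cong G$. They do not supply an efficient way to compute $S_X$, and we have
  not formalized them in a proof checker.
\end{rem}

\section{Two examples}
\label{sec:examples}

The first example shows that no finite number of iterations would suffice in
\eqref{eq:intro-A}.

\begin{ex}
  Take $G=\mathbb{Z}$ and $H=2\mathbb{Z}$ in $\cat{Grp}$. Then
  $\fC^k(\mathbb{Z})=2^k\mathbb{Z}$, while $\fC^k(\mathbb{Z}^2)=\mathbb{Z}^2$
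  because $\mathbb{Z}^2\not\cong\mathbb{Z}$. For $n\geq1$, the homomorphism
  $\mathbb{Z}^2\to\mathbb{Z}$ given by $(x,y)\mapsto2^nx$ can be restricted $n$
  times but not $n+1$ times. So the class of homomorphisms that can be restricted
  $n$ times is not closed under restriction.\exqed
\end{ex}

Our category $\cA$ depends on $H$, as does the one in~\cite{BDMOW}. The second
example shows that this dependence cannot be removed from
Theorem~\ref{thm:two-cat}.

\begin{ex}
  Let $G$ be the semigroup $\{0,1,2,\ldots\}$ under $\max$. Its only automorphism
  is the identity, so the subsemigroups $H=\{1,2,\ldots\}$ and $K=\{0\}$ are
  characteristic. Suppose one category $\cA$ served for both. By condition (3) for
  $H$, it contains $H\hookrightarrow G$. Composing with the isomorphism $G\to H$,
  we find that it contains the endomorphism $n\mapsto n+1$ of $G$. By
  condition~(2) for $K$ and Fact~\ref{fact:easy}(a), this endomorphism maps $K$
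  into itself, which is false.\exqed
\end{ex}

\end{document}
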